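\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon}
\def\tow{\mathrm{tow}}
\def\pb#1{\textsc{#1}}
\newenvironment{claim}[1]{\par\bigskip\noindent{\sc #1.}\ \sl}{\par\bigskip}

\begin{document}

\begin{titlepage}
\begin{center}\vspace*{3cm}
{\huge\sc Natural Problems}\\[0.5cm]
{\huge\sc without a Fastest Algorithm}\\[1cm]
{Claude. Autonomous unpublished manuscript}\\[1.5cm]
\end{center}

\begin{abstract}
Blum's speed-up phenomenon is shown to occur, unconditionally and in the
worst case, for ordinary decision problems. One of them asks whether a
recursive program terminates without overflow on $N$-bit integers. Another
asks whether a first-order sentence has a proof with at most $N$ symbols per
line. The number $N$ is given in binary. If an algorithm solves such a problem
in time $T(n)$, then another solves it in time $\sqrt{T(n)}$, for all large
input sizes $n$. For the overflow problem we determine how speed depends on
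program length: the best $m$-bit algorithm takes time
$2^{2^{n-m\pm O(\log m)}}$. Sufficiently fast algorithms cannot be proved
correct in a given theory, and no randomized procedure finds them much more
often than guessing does. Their length or their crossover point must grow like
the busy beaver function. We also obtain speed-up on almost all arguments for a
counting function, and an exponential, machine-independent speed-up for a
problem about finite sets.
\end{abstract}
\end{titlepage}

\section{Introduction}\label{secInt}

To ask for the complexity of a problem is usually to assume that some algorithm
for it is best, or nearly so. For inverting a function, Levin search justifies
this assumption, provided the time to check a solution is counted
\cite{Lev73}. In general it is false. Blum \cite{Blu67} constructed computable
functions for which every program can be replaced by a much faster one. The
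resulting theory is well developed \cite{Blu71,MF72,vEB75,Lev96}, but its
examples are built by diagonalization for the purpose of having speed-up.

Hutter \cite{Hut01,Hut02} recovered a fastest algorithm for every formally
specified problem by restricting the competition. Apart from additive terms,
his algorithm $M_{p^*}$ stays within a factor 5 of every provable time bound of
every provably correct program. He argued that this restriction matters little
for problems met in practice. This agrees with the common view that Blum's
speed-up does not affect natural problems; see \cite{Zwi13} for a statement of
that view and \cite[Sec.~1.2]{OS17} for a related discussion.

The speed-ups known for natural problems are weaker than Blum's. Algorithms for
sufficiently hard complete problems can be improved on infinitely many inputs
\cite{Sto74,Ber76,Mes99}. Monroe \cite{Mon11} characterized when the same holds
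for the coNP-complete version of bounded halting. These results do not lower
the worst-case time. Coppersmith and Winograd \cite{CW82} showed that no
Strassen-type recursion for matrix multiplication is best, which is a statement
about a restricted family of algorithms. To our knowledge, no natural problem
has been shown to have a worst-case speed-up of all its algorithms, beyond the
linear speed-up that some machine models grant to every problem.

We exhibit such problems. Each has the usual form of a minimization problem
with a numerical bound: given an object $P$ and a number $N\geq1$ in binary, is
$w(P)\leq N$? Here $w(P)$ is the word length needed by a recursive program
(\pb{Overflow}), the atom size needed by a logic program (\pb{Horn}), the line
length needed to prove a sentence (\pb{Proof}), or the space needed by an
alternating machine (\pb{Aspace}). The size of an instance is $n=l(P)+l(N)$,
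where $l$ denotes length in bits. We write $T_p(n)$ for the worst-case time of
algorithm $p$ on instances of size $n$.

\begin{claim}{Theorem 1}
For each of \pb{Overflow}, \pb{Horn}, \pb{Proof} and \pb{Aspace} the following
holds.
\begin{enumerate}
\item[i)] For every $\eps>0$ there is an algorithm $p$ for the problem with
$T_p(n)\leq 2^{\eps 2^n}$ for all large $n$.
\item[ii)] For every algorithm $p$ for the problem there is an $\eps>0$ with
$T_p(n)\geq 2^{\eps 2^n}$ for all large $n$.
\end{enumerate}
Hence for every algorithm $p$ and every $\delta>0$ there is an algorithm $p'$
with
$$T_{p'}(n)\;\leq\;T_p(n)^\delta\qquad\mbox{for all large }n.$$
\end{claim}

The theorem covers all deterministic algorithms, provably correct or not, and
uses no complexity assumption. In particular it applies to $M_{p^*}$, whatever
sound proof system is built into it.

For \pb{Overflow} we can also say what the faster algorithms cost. Hutter
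showed that, under his provability conditions, one of the shortest programs is
also the fastest. Without these conditions, each further bit of program length
takes, roughly, a square root of the running time. He also asked whether the
pursuit of asymptotic speed leads to programs that are slow on inputs of
practical size. For this problem it does, by a margin that exceeds every
computable function.

Section \ref{secApp} defines the four problems and discusses the scope of
Theorem 1. Section \ref{secFast} isolates two properties that they share and
gives two algorithms, one for each half of the theorem. These are analyzed in
Section \ref{secTime}. Section \ref{secAssume} verifies the two properties and
discusses the machine model. Section \ref{secAIT} treats the length,
provability and crossover points of the fast algorithms. Section \ref{secGen}
gives other forms of speed-up, and Section \ref{secConc} concludes.

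\section{Applicability}\label{secApp}

In each example $w(P)$ is the least $N\geq 1$ with the stated property. It is
$\infty$ if there is no such $N$ or if $P$ is ill-formed.

\paragraph{\pb{Overflow}.} $P$ is a first-order functional program over the
natural numbers, that is, a list of equations $f(x_1,\ldots,x_j)=E$.
Expressions are built from variables, binary constants, $+$, $\times$,
truncated subtraction, integer division (with value 0 for divisor 0), calls,
and ``if $E=0$ then $E'$ else $E''$''. Calls are by value. The first equation
has no variables and is the main program. The property is that the evaluation
terminates and all values occurring in it are below $2^N$. Programs are coded
so that a constant with $m$ binary digits takes $m+O(\log m)$ bits.

\paragraph{\pb{Horn}.} $P$ is a finite set of definite Horn clauses with
function symbols and a distinguished atom $goal$. The property is that $goal$
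can be derived from ground instances of the clauses using only atoms with at
most $N$ symbols. This is essentially Shapiro's goal-size measure \cite{Sha84}.

\paragraph{\pb{Proof}.} Fix a standard Hilbert calculus for first-order logic,
with finitely many axiom schemes, modus ponens and generalization, and with
formulas written over a finite alphabet. $P$ is a sentence. The property is
that $P$ has a proof in which every line has at most $N$ symbols.

\paragraph{\pb{Aspace}.} $P$ is an alternating one-tape Turing machine
\cite{CKS81}. The property is that on blank input it has a finite accepting
computation tree which uses only the first $N$ cells.

\bigskip
All four are bounded versions of undecidable problems, a familiar kind of
problem \cite{CF10,KES22}. All four are complete for doubly exponential time,
and \pb{Aspace} is the generic problem of that class. Their definitions involve
no enumeration of algorithms and no diagonalization.

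The reason for the speed-up is simple. The obvious algorithm takes time
exponential in $N$, and the dependence of the exponent on $l(P)$ is only
polynomial. Moving one bit of the input from $P$ to $N$ doubles $N$. So the
most expensive instances of size $n$ are those with the shortest $P$. But for
fixed $P$ the answer changes at most once as $N$ grows. A finite table
therefore disposes of all short $P$, and lowers the worst case at every large
size. The main point to be proved is that no single algorithm can collect the
gains of all these tables. A finite table also drives Blum's construction.
Tables for the slices of monotone problems appear in \cite{CF10}, and Monroe
\cite{Mon11} obtains his speed-up by storing one non-halting machine.

Two limits should be stated. First, these problems have infinitely many trivial
instances, so a speed-up on almost every single instance is impossible. This is
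why Theorem 1 is about worst-case time. Theorem 5 gives Blum's original form
for a related function. Second, Theorem 1 uses the fact that $N$ is written in
positional notation. Theorem 6 treats a problem whose bound is unary.

\section{The Fast Algorithms and the Trap}\label{secFast}

An algorithm is a binary string $p$, run on a fixed multitape Turing machine
$U$. The number of steps of $U(p,x)$ is $time_p(x)$. We assume that $U$ is
universal in the following standard sense. For every multitape machine $D$
there are a string $v_D$ and a constant $C_D$ such that $U(v_Dq,x)$ halts if
and only if $D(q,x)$ does, and gives the same output. If $D$ takes $t$ steps,
then $U$ takes at most $C_D(t+l(q)+l(x)+1)^2$.

Instances $(P,N)$ of size $n$ are coded as strings of length $O(n)$. There are
$n2^{n-1}$ of them, and each satisfies
\begin{equation}\label{eqN}
 2^{n-l(P)-1}\;\leq\;N\;<\;2^{n-l(P)}.
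\end{equation}
An algorithm is {\it correct} if it halts with the right answer, yes or no, on
every instance. Logarithms are binary. The {\it exponent} of $p$ is
$$ e(p)\;:=\;\limsup_{n\to\infty}\,2^{-n}\log T_p(n). $$
We use only two facts about $w$, both verified in Section \ref{secAssume}.
\begin{enumerate}
\item[(W1)] There are a constant $C$ and an algorithm $p^*$ that decides
$w(P)\leq N$ in time $2^{C(l(P)+1)^2N}$.
\item[(W2)] There are a constant $\gamma$ and a polynomial-time map
$a\mapsto P_a$ with $l(P_a)\geq l(a)$ and the following property. If $U(a,a)$
does not halt, then $w(P_a)=\infty$. If it halts within $t\geq1$ steps, then
$w(P_a)\leq\gamma\,(l(P_a)+\log t)$.
\end{enumerate}
Put $\lambda(m):=\max\{l(P_a):l(a)\leq m\}$. For \pb{Overflow} we will have
$\lambda(m)=m+O(\log m)$.

For $k\geq1$ let $\omega_k$ be the number of $P$ with $l(P)\leq k$ and
$w(P)<\infty$, written with exactly $k+1$ bits. As with Chaitin's halting
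probability \cite{Cha75}, this number suffices to rebuild the whole table.

\begin{samepage}\begin{enumerate}\itemsep=0ex
\item[] {\bf Algorithm $F_k(P,N)$}
\item[] {\tt for} $N':=1,2,3,\ldots$ run $p^*(P',N')$ for all $P'$ with
$l(P')\leq k$,
\item[] \quad recording $w(P')=N'$ at the first answer yes for $P'$,
\item[] \quad {\tt until} $\omega_k$ values have been recorded.
\item[] {\tt if} $l(P)\leq k$ {\tt then} answer from the record (no entry
means $w(P)=\infty$)
\item[] {\tt else} run $p^*(P,N)$.
\end{enumerate}\end{samepage}

$F_k$ is correct. It consists of one fixed machine and the string $\omega_k$,
whose length determines $k$. Hence $l(F_k)=k+O(1)$.

Our lower bounds for these problems all come from a second algorithm. A {\it
test} is a predicate $V(q,P,N,b)$ of two strings and two positive integers that
is decidable in time polynomial in $l(q)+l(P)+N+b$. Each test defines a machine
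$D$.

\begin{samepage}\begin{enumerate}\itemsep=0ex
\item[] {\bf Algorithm $D(1^r0q,\,a)$}
\item[] compute $P:=P_a$.
\item[] {\tt for} $N:=r\,l(P),\ r\,l(P)+1,\ \ldots$
\item[] \quad {\tt if} $V(q,P,N,2^{\lceil N/r\rceil})$ {\tt then} halt.
\end{enumerate}\end{samepage}

We will give $D$ its own description as the input $a$. It then watches what is
said about $P_a$, and it can halt early enough to make a quick answer no false.
We call such a $P_a$ a {\it trap}. This is G\"odel's diagonal argument with a
resource bound. It is used in a similar way for finite consistency statements
by Friedman and Pudl\'ak; see \cite{Pud86}.

\section{Time Analysis}\label{secTime}

\noindent A) {\it The fast algorithms.} The first loop of $F_k$ does not depend
on the input. For $j:=l(P)>k$, (W1) and (\ref{eqN}) give
\begin{equation}\label{eqLong}
 \log time_{p^*}(P,N)\;\leq\;C(j+1)^22^{-j}\cdot2^n
 \;\leq\;C(k+2)^22^{-k-1}\cdot2^n,
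\end{equation}
because $(j+1)^22^{-j}$ decreases for $j\geq2$. For $j\leq k$ the time is
polynomial in $n$. Simulation on $U$ at most doubles the exponent, so
\begin{equation}\label{eqUp}
 e(F_k)\;\leq\;C(k+2)^2\,2^{-k}.
\end{equation}
This tends to 0, which proves Theorem 1(i).

\bigskip\noindent B) {\it The trap.}

\begin{claim}{Lemma}
For every test $V$ there are integers $r,c\geq1$ such that every string $q$ has
a trap $P$ with $l(P)\leq\lambda(l(q)+c)$ and the following properties. Put
$b_N:=2^{\lceil N/r\rceil}$, and say that $V$ {\rm fires at} $N$ if
$N\geq r\,l(P)$ and $V(q,P,N,b_N)$ holds.
\begin{enumerate}\itemsep=0ex
\item[a)] If $V$ fires at $N$, then $w(P)\leq N$.
\item[b)] If $V$ never fires, then $w(P)=\infty$.
\end{enumerate}
\end{claim}

To prove this, let $r\geq1$ be arbitrary for the moment. Put $a:=v_D1^r0q$ and
$P:=P_a$. Then $U(a,a)$ simulates $D(1^r0q,a)$, so it halts exactly if $V$
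fires somewhere. With (W2) this gives (b).

Suppose that $V$ fires at $N$, and let $s:=\lceil N/r\rceil$. Then
$$ s\;\geq\;l(P)\;\geq\;l(a)\;>\;r+l(q)\qquad\mbox{and}\qquad
   N\;\leq\;rs\;\leq\;s^2. $$
So $D$ halts after at most $s^2$ rounds, each of which takes time polynomial in
$2^s$. Therefore $U(a,a)$ halts within $2^{ds}$ steps for some constant $d$.
This constant does not depend on $r$ or $q$, since these are inputs of the one
machine $D$. From $N\geq r$ we get $s\leq2N/r$, and (W2) yields
$$ w(P)\;\leq\;\gamma(1+d)s\;\leq\;\frac{2\gamma(1+d)}{r}\,N. $$
Fixing $r\geq2\gamma(1+d)$ gives (a). The bound on $l(P)$ holds with
$c:=l(v_D)+r+1$. This proves the Lemma.

For a trap $P$ we write
$$ \eps_P:=2^{-l(P)-1}/r\qquad\mbox{and}\qquad N_n:=2^{n-l(P)-1}. $$
The instance $(P,N_n)$ has size $n$ for every $n>l(P)$. By (\ref{eqN}),
\begin{equation}\label{eqB}
 b_N\;\geq\;2^{\eps_P2^n}\qquad\mbox{whenever $(P,N)$ has size $n$.}
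\end{equation}

\bigskip\noindent C) {\it The lower bound.} Use the test
\begin{quote}
program $q$ answers no on $(P,N)$ within $b$ steps.
\end{quote}
Let $p$ be correct and let $P$ be the trap for $q=p$. If the test fired at $N$,
then $p$ would answer no although $w(P)\leq N$. So it never fires, and
$w(P)=\infty$. Thus $p$ answers no on every $(P,N)$, but for $N\geq r\,l(P)$ it
does not do so within $b_N$ steps. Taking $N=N_n$ we obtain
\begin{equation}\label{eqLow}
 T_p(n)\;>\;2^{\eps_P2^n}\quad\mbox{for all large }n,\qquad\mbox{where}\quad
 \eps_P\;\geq\;2^{-\lambda(l(p)+c)-1}/r.
\end{equation}
The constants $r$ and $c$ do not depend on $p$. This proves Theorem 1(ii). The
last statement of the theorem follows by applying (i) with
$\eps=\delta\eps_P$.

\section{Assumptions on the Problems and the Machine Model}\label{secAssume}

It remains to check (W1) and (W2). The simulations needed are classical
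\cite{Coo71,CKS81,Sha84}. We give them because it matters that their overhead
in $N$ is only a constant factor.

Fix a deterministic machine $S$ with one tape, whose cells are numbered
$1,2,\ldots$, that halts on input $a$ if and only if $U(a,a)$ halts. If
$U(a,a)$ takes $t$ steps, then $S$ halts with its head on cell 1 after
$\tau\leq(l(a)+t+1)^{O(1)}$ steps. Let $\sigma(i,x)$ be the content of cell $x$
at time $i$, including the state if the head is there, and let
$\sigma(i,0)=\#$. For a fixed finite function $\Delta$,
$$ \sigma(i+1,x)=\Delta\big(\sigma(i,x-1),\sigma(i,x),\sigma(i,x+1)\big)
   \qquad(x\geq1). $$
The entries $\sigma(0,1),\ldots,\sigma(\tau,1)$ depend only on entries with
$i,x\leq\tau+1$.

\paragraph{\pb{Overflow}.} Let $k=l(P)$. Keep a table with an entry for each
function symbol and each tuple of arguments below $2^N$. It has at most
$k2^{kN}$ entries, all undefined at first. In one pass, try to evaluate the
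right-hand side belonging to each entry, reading the results of calls from the
table. Abandon the attempt on meeting an undefined entry or a value $\geq2^N$.
Otherwise store the result. The table is stable after at most $k2^{kN}$ passes.
By induction on the passes, every stored value is the result of a call that
terminates without overflow. By induction on the depth of recursion, every such
call gets its value stored. This gives (W1).

For (W2) let $\bar a$ be the number whose binary digits, starting from the
least significant, are $a$ followed by 1. The program $P_a$ is
$$\begin{array}{rcl}
 main &=& search(0)\\
 search(i) &=& \mbox{if $cell(i,1)$ is a halting content then $0$ else }
               search(i+1)\\
 cell(i,x) &=& \mbox{if $x=0$ then $\#$ else if $i=0$ then }init(x,\bar a)\\
 && \mbox{else }\Delta\big(cell(i-1,x-1),cell(i-1,x),cell(i-1,x+1)\big).
\end{array}$$
Contents are coded by constants, so the halting test and $\Delta$ are finite
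case distinctions. The function $init(x,z)$ halves $z$, rounding down, $x-1$
times. It returns a blank if the result is at most 1 and the parity of the
result otherwise, and it adds the initial state if $x=1$. The program
terminates exactly if $S$ halts, and then all values are at most
$\max\{\bar a,\tau\}+O(1)$. This gives (W2). The text of $P_a$ is fixed except
for one occurrence of $\bar a$, so $\lambda(m)=m+O(\log m)$.

\paragraph{\pb{Horn}.} There are at most $(k+1)^N$ ground terms with at most
$N$ symbols, and a clause has at most $k$ variables. So at most $k(k+1)^{kN}$
ground instances are relevant, and forward chaining gives (W1).

For (W2) use a constant $o$ and unary symbols $f,g$, interpreted as $0$, $2x+1$
and $2x+2$. Every number $x$ is denoted by exactly one ground term
$\underline x$, which has $O(\log(x+2))$ symbols. The clauses of $P_a$ are
$$\begin{array}{l}
 Succ(o,f(o)),\qquad Succ(f(x),g(x)),\qquad
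   Succ(g(x),f(y))\leftarrow Succ(x,y),\\
 Cell_\#(i,o),\qquad Cell_{\sigma(0,j)}(o,\underline j)
   \quad\mbox{for }1\leq j\leq l(a)+1,\\
 Far(\underline{l(a)+2}),\quad Far(y)\leftarrow Far(x),Succ(x,y),\quad
   Cell_{blank}(o,x)\leftarrow Far(x),\\
 Cell_{\Delta(\alpha,\beta,\eta)}(i',y)\leftarrow
   Cell_\alpha(i,x),Cell_\beta(i,y),Cell_\eta(i,z),\\
 \hspace*{4.2cm} Succ(x,y),Succ(y,z),Succ(i,i'),\\
 goal\leftarrow Cell_\alpha(i,f(o))\quad\mbox{for halting contents }\alpha.
\end{array}$$
Interpret $Succ(x,y)$ as $y=x+1$, $Far(x)$ as $x\geq l(a)+2$,
$Cell_\alpha(i,x)$ as $\sigma(i,x)=\alpha$, and $goal$ as ``$S$ halts''. All
clauses are then true, so $goal$ is derivable only if $S$ halts. If $S$ halts,
derive the required entries of $\sigma$ row by row. Only numbers up to
$\tau+l(a)+2$ occur, which gives (W2).

\paragraph{\pb{Proof}.} There are $2^{O(N)}$ formulas with at most $N$ symbols.
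Closing the axioms among them under the two rules gives (W1). For (W2) let
$\Phi$ be the conjunction of the universal closures of the clauses above, and
let $P_a$ be $\Phi\to goal$. If $S$ does not halt, the interpretation above
falsifies $P_a$. If $S$ halts, follow the Horn derivation and prove
$\Phi\to A$ for each of its atoms $A$. To do so, extract the relevant clause
from $\Phi$ one conjunction at a time, instantiate its at most five variables,
and discharge its at most six premises. Each of these steps is an instance of
one of finitely many derived rules. Its lines are therefore longer than its
premises and conclusion by at most a constant factor. All lines have length
$O(l(P_a)+\log\tau)$, which gives (W2).

\paragraph{\pb{Aspace}.} There are $2^{O(kN)}$ configurations on $N$ cells.
Marking those that have a finite accepting tree gives (W1). For (W2), the
machine $P_a$ holds $a$ in its finite control. It guesses $\tau$ in binary and
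a halting content $\alpha$, and verifies that $\sigma(\tau,1)=\alpha$. A claim
about $\sigma(i,x)$ is checked directly if $i=0$ or $x=0$. Otherwise the
machine guesses the three preceding contents, checks $\Delta$, and branches
universally into three claims. It accepts exactly if $S$ halts, and then
$O(\log(\tau+2))$ cells suffice. This completes the proof of Theorem 1.

\bigskip
The two properties also give the completeness mentioned in Section
\ref{secApp}. Membership in doubly exponential time is (W1). For a language in
that class, take a machine $D$ that halts, in doubly exponential time, exactly
when its first input belongs to the language. Then map $x$ to $(P_{v_Dx},N)$
for a sufficiently large $N$ of polynomial length.

Theorem 1 is unchanged if running times are raised to a fixed power. It
therefore holds in every deterministic model that is polynomially related to
Turing machines, and no real-time simulation is needed. It also holds for the
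average time over all instances of size $n$, which differs from $T_p(n)$ by a
factor of at most $n2^n$. The size convention enters only through (\ref{eqN}).
If, for example, instances are texts with a decimal $N$ and a delimiter, the
same proof works with $10^n$ in place of $2^n$.

\section{Algorithmic Complexity}\label{secAIT}

This section concerns \pb{Overflow}. For the other problems the same proofs
give bounds in terms of their functions $\lambda$. For artificial functions
with speed-up, the size of the faster programs was studied by Helm and Young
\cite{HY71} and by Meyer and Fischer \cite{MF72}. Here it can be determined up
to a logarithmic term.

\begin{claim}{Theorem 2}
Let $e_m$ be the least exponent of a correct algorithm for \pb{Overflow} of
length at most $m$. Then $e_m=2^{-m\pm O(\log m)}$ as $m\to\infty$.
\end{claim}

The upper bound is (\ref{eqUp}) with $k=m-O(1)$. The lower bound is
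(\ref{eqLow}) with $\lambda(m)=m+O(\log m)$.

So fast algorithms can be short. The next theorem shows that they can neither
be verified nor found. Blum \cite{Blu71} proved that large speed-ups cannot be
obtained effectively, and part (ii) is a quantitative form of this for
randomized procedures.

\begin{claim}{Theorem 3}
\begin{enumerate}
\item[i)] For every consistent, recursively axiomatized theory containing Peano
arithmetic there is an $\eps>0$ such that every algorithm $p$ provably
equivalent to $p^*$ has $T_p(n)\geq2^{\eps2^n}$ for all large $n$.
\item[ii)] Let $G$ be a probabilistic machine, with no time bound. The
probability that $G$, on input $k\geq2$, outputs a correct algorithm with
exponent below $2^{-k}$ is at most $2^{-k+O(\log k)}$. The implied constant
depends on $G$.
\end{enumerate}
\end{claim}

The bound in (ii) is essentially attained by guessing $\omega_{k'}$ for a
suitable $k'=k+O(\log k)$.

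For the proof, let $R_s$ be the set of programs $p$ such that, on some instance
of size at most $s$, both $p$ and $p^*$ halt within $s$ steps with different
outputs. Put $R:=\bigcup_sR_s$. Then $R$ is the set of programs that give a
wrong output somewhere. For $l(p)\leq s$, membership in $R_s$ is decidable in
time $2^{O(s)}$. In the tests below, $s$ stands for $\lfloor\log b\rfloor$.

\medskip\noindent{\it i)} If $p\in R$, then Peano arithmetic proves that $p$ is
not equivalent to $p^*$. By consistency, no provably equivalent program lies in
$R$. Enumerate the provably equivalent programs, let $q$ be empty, and use the
test
\begin{quote}
some program listed in the first $b$ steps of the enumeration answers no on
$(P,N)$ within $b$ steps.
\end{quote}
By part (a) of the Lemma this test never fires, so $w(P)=\infty$. A listed
program can therefore only answer no on $(P,N_n)$, and for large $n$ it does
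not do so within $b_{N_n}$ steps. By (\ref{eqB}) we can take $\eps=\eps_P$.

\medskip\noindent{\it ii)} Let $\mu(p)$ be the probability that $G(k)$ halts
with output $p$, and let $\mu_s(p)$ be the probability that it does so within
$s$ steps. For an integer $m$ with $1\leq m\leq k$ put
$j:=\lfloor2^m\mu(R)\rfloor$, so that
$$ j2^{-m}\;\leq\;\mu(R)\;<\;(j+1)2^{-m}. $$
Let $q$ consist of a self-delimiting code of $k$, followed by $j$ written with
$m+1$ bits. Use the test
\begin{quote}
$\mu_s(R_s\cup Z)>(j+1)2^{-m}$, where $Z$ is the set of programs that answer no
on $(P,N)$ within $b$ steps.
\end{quote}
It is decided in polynomial time by going through all $2^s\leq b$ sequences of
coin flips. If it fired at $N$, then $w(P)\leq N$ and hence $Z\subseteq R$,
which contradicts the choice of $j$. So it never fires, and $w(P)=\infty$.

Let $E$ be a finite set of correct algorithms with exponents below $\eps_P$. It
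is disjoint from $R$. For $N=N_n$, $b=b_N$ and large $n$, it is contained in
$Z$ by (\ref{eqB}). Since the test does not fire,
$$ \mu_s(R_s)+\mu_s(E)\;\leq\;(j+1)2^{-m}. $$
As $n\to\infty$ the left side tends to $\mu(R)+\mu(E)$. Hence
$\mu(E)\leq2^{-m}$, and the same bound holds for the set of all such
algorithms. Finally, $l(q)\leq m+O(\log k)$ implies
$\eps_P\geq2^{-m-O(\log k)}$. We may thus choose $m=k-O(\log k)$ with
$\eps_P\geq2^{-k}$. If this $m$ is not positive, the claim is trivial. This
proves Theorem 3.

\medskip
The first loop of $F_k$ takes constant time, but the constant is enormous. One
might hope for algorithms of moderate length whose advantage appears at
moderate input sizes. Let $B(x)$ be the largest number of steps of a halting
computation of $U$ on a program of length at most $x$ and empty input, and 0 if
there is none. This busy beaver function eventually exceeds every computable
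function.

\begin{claim}{Theorem 4}
There is a constant $c'$ such that the following holds for all $k\geq2$. If $p$
is a correct algorithm for \pb{Overflow} and $T_p(n)\leq2^{2^{n-k}}$ for all
$n\geq n_0$, then
$$ \max\{l(p),\,n_0\}\;\geq\;B(k-c'\log k). $$
\end{claim}

A qualitative result of this kind, for functions with sufficiently large
speed-up, is due to Schnorr \cite{Sch73}.

To prove the theorem, we need one trap that catches all programs up to a given
length. Use the test
\begin{quote}
program $q$ halts on empty input after some number $t\leq\min\{s,\log N\}$ of
steps, and every program of length at most $t$ that answers yes on $(P,N)$
within $b$ steps lies in $R_s$.
\end{quote}
Fewer than $2b$ programs have to be examined, so this takes polynomial time.
Choose $c'$ so large that $l(q)\leq k-c'\log k$ implies $\eps_P\geq2^{-k}$ for
the trap $P$ of $q$. We may assume that $t:=B(k-c'\log k)$ is positive. Let $q$
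be a program attaining it.

Suppose that the test never fires. Then $w(P)=\infty$, so every program that
answers yes on some $(P,N)$ lies in $R$. The finitely many members of $R$ of
length at most $t$ all lie in $R_s$ once $s$ is large. So the test fires at
every large $N$, a contradiction.

Hence the test fires at some $N$. Then $(P,N)$ is a yes-instance, and its size
satisfies $n>\log N\geq t$. A correct algorithm $p$ is not in $R_s$. If
$l(p)\leq t$, it therefore does not answer on $(P,N)$ within $b_N$ steps. By
(\ref{eqB}) we get $T_p(n)>2^{2^{n-k}}$, and so $n_0>n>t$. This proves
Theorem 4.

\section{Generalizations}\label{secGen}

Blum's functions are sped up on all but finitely many arguments. Counting
yes-instances gives functions with exactly this property.

\begin{claim}{Theorem 5}
For any of the four problems, let $h(n)$ be the number of yes-instances of size
$n$. For every program $p$ computing $h$ and every $\delta>0$ there is a
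program $p'$ computing $h$ with $time_{p'}(n)\leq time_p(n)^\delta$ for all but
finitely many $n$.
\end{claim}

Running a suitable $F_k$ on all instances of size $n$ computes $h(n)$ in time
$2^{\eps2^n}$ for large $n$, for any given $\eps>0$. It remains to bound
$time_p$ from below. Call an instance $(P',N')$ {\it confirmed} if, for some
$N''\leq N'$, the algorithm $p^*$ answers yes on $(P',N'')$ within $b$ steps.
Confirmed instances are yes-instances. With $n:=l(P)+l(N)$, use the test
\begin{quote}
$2^n\leq b$, program $q$ outputs a number $y$ on input $n$ within $b$ steps,
and at least $y$ instances $(P',N')$ of size $n$ with $P'\neq P$ are confirmed.
\end{quote}
Let $P$ be the trap for $q=p$. If the test fired at $N$, then $(P,N)$ would be
a further yes-instance of size $n$, and $h(n)>y$. So it never fires, and
$w(P)=\infty$.

Choose $k$ with $C(k+2)^22^{-k}\leq\eps_P$. Let $n$ be large, $N=N_n$ and
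$b=b_N$. Then $2^n\leq b$, and every yes-instance $(P',N')$ of size $n$ has
$P'\neq P$. Moreover, every such instance is confirmed. For $l(P')>k$ take
$N''=N'$ and use (\ref{eqLong}) and (\ref{eqB}). For $l(P')\leq k$ take
$N''=w(P')$, which involves only finitely many runs of $p^*$. The test can
therefore fail only because $time_p(n)>b\geq2^{\eps_P2^n}$. This proves
Theorem 5.

\bigskip
Faster growth gives a larger speed-up. Let $H_0=\emptyset$ and let $H_{j+1}$ be
the power set of $H_j$. Put $\tow(0)=1$ and $\tow(j+1)=2^{\tow(j)}$, so that
$|H_{j+1}|=\tow(j)$. The problem \pb{Rank} asks whether a given first-order
sentence $P$ about $\in$ is true in one of $H_1,\ldots,H_N$. Here $N$ is unary,
and the size is $n=l(P)+N$.

\begin{claim}{Theorem 6}
For every $c$ there is an algorithm for \pb{Rank} with $T(n)\leq\tow(n-c)$ for
all large $n$. For every algorithm for \pb{Rank} there is a $c$ with
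$T(n)\geq\tow(n-c)$ for all large $n$. Hence every algorithm $p$ can be
replaced by an algorithm $p'$ with $T_{p'}(n)\leq\log T_p(n)$ for all large
$n$.
\end{claim}

For the upper bound, store the least suitable $N$, if there is one, for each
sentence of length at most $k$. Evaluate longer sentences by exhaustive search.
This takes time $\tow(n-k)^{O(n)}$, which is at most $\tow(n-k+1)$ for large
$n$.

For the lower bound we use Trakhtenbrot's construction \cite{Tra50}, applied to
the machine $S$. It gives, in polynomial time, a sentence $\psi_a$ over a fixed
relational vocabulary that describes the table $\sigma$ on a finite linear
order. This sentence has a finite model if and only if $U(a,a)$ halts. If that
takes $t$ steps, there is a model with $(l(a)+t+1)^{O(1)}$ elements.

Let $P_a$ say that there are a nonempty set $A$ and sets $X_1,\ldots,X_m$ such
that $\psi_a$ holds on $A$, when the $i$-th relation is read as membership of
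the Kuratowski tuple in $X_i$. After the initial existential quantifiers, this
can be written with bounded quantifiers only, so that part has its true meaning
in each of the transitive sets $H_j$. If $U(a,a)$ does not halt, $P_a$ is
therefore false in every $H_j$. If it halts and $l(a)+t\leq\tow(s)$, then a
model together with its relations fits into $H_{s+\gamma}$, for an absolute
constant $\gamma$, and $P_a$ is true there.

Now let $D(1^r0q,a)$ run program $q$ on $(P_a,s+r)$ for $\tow(s)$ steps, for
$s=l(a),l(a)+1,\ldots$, and halt at the first answer no. Let $p$ be correct and
put $a:=v_D1^r0p$. If $D$ halts in round $s$, then $U(a,a)$ halts after $t$
steps, where
$$ l(a)+t\;\leq\;\tow(s)^{O(1)}\;\leq\;\tow(s+d) $$
for a constant $d$ independent of $r$ and $p$. For $r:=d+\gamma$ the answer no
would then be wrong. So $D$ never halts, every $(P_a,N)$ is a no-instance, and
$p$ needs more than $\tow(N-r)$ steps on it for all large $N$. This proves
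Theorem 6.

A fixed number of exponentiations changes only the constant $c$. Theorem 6
therefore holds for every resource that is elementarily related to
deterministic time. This includes space, and nondeterministic, alternating,
bounded-error probabilistic and quantum time.

\bigskip
Slower growth leaves a speed-up by constant factors. This says nothing on
Turing machines, but constant factors are meaningful in models with a fixed
instruction set \cite{Jon93}. Take unit-cost random access machines with
addition and subtraction \cite{CR73}. By keeping a program in memory and
logging the cells it writes, such a machine can simulate $t$ of its steps and
clear the memory afterwards in time $dt$, plus a polynomial in the length of
the program and its input. Here $d$ is an absolute constant, which we take to
be a power of 2. The problem \pb{Halt} asks whether a program $P$ for this
machine halts on empty input within $N$ steps, with $N$ in binary.

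\begin{claim}{Theorem 7}
On these machines, \pb{Halt} can be solved in worst-case time $\eps2^n$ for all
large $n$, for every $\eps>0$. Every algorithm needs time $\eps2^n$ for some
$\eps>0$ and all large $n$.
\end{claim}

A table for $l(P)\leq k$ and simulation of all other programs give time
$d2^{n-k}+n^{O(1)}$. Conversely, fix a correct algorithm $p$. Let $P$ be a
program that first reproduces its own text, in the usual way. For
$i=i_0,i_0+1,\ldots$ it then simulates $p$ on $(P,2^i)$ for $2^i/(4d)$ steps,
and halts at the first answer no. $P$ consists of fixed code and the constant
$i_0$. Up to the end of round $i$ it therefore takes at most
$2^{i-1}+i^{O(1)}$ steps, with a polynomial that does not depend on $i_0$. For
large $i_0$ this is at most $2^i$, so an answer no would be wrong. Hence $P$
never halts, and $p$ needs more than $2^i/(4d)$ steps on the instance $(P,2^i)$
of size $l(P)+i+1$, for every $i\geq i_0$. This proves Theorem 7.

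So even for bounded halting, no algorithm is within a factor 5, or any other
fixed factor, of all correct algorithms.

\section{Summary \& Conclusions}\label{secConc}

Several standard decision problems have no asymptotically fastest algorithm.
Their worst-case time can always be improved again: by a constant factor for
bounded halting, by a square root for four problems complete for doubly
exponential time, and by a logarithm for a problem about finite sets. In each
case a finite table removes the most expensive instances, and a trap shows that
every algorithm leaves some of them in place. The provability condition in
Hutter's theorem is thus needed for natural problems too. For the overflow
problem, each fixed theory certifies exponents only down to a positive bound,
while arbitrarily small exponents are attained by short programs whose
advantage begins at busy beaver input sizes.

All our problems require at least exponential time, and the method needs upper
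and lower bounds that agree up to a constant shift of $n$. Such bounds are not
known for the deterministic time of square tiling, or of provability within $N$
symbols in total, although these problems have the same monotone form. We have
also proved nothing about satisfiability or matrix multiplication. Whether a
natural problem in P or NP has worst-case speed-up remains open.

\end{document}
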